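\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\Lambda}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\rhoc}{\rho_{\mathrm c}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Emergence of interlacements: a short proof]
{A short proof of the emergence of interlacements from the Bose soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vogel showed that the Bose loop soup, conditioned on a supercritical particle
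density, converges locally to the critical loop soup together with independent
random interlacements. We give a short proof which treats the free and the
mean-field case at once and yields local convergence in total variation. The
only asymptotic result that we quote is the local limit theorem for the simple
random walk at a fixed site.
\end{abstract}

\maketitle

\section{Introduction}

In Feynman's picture \cite{Fey53}, a gas of bosons is a random collection of
loops, and condensation should show itself through loops of infinite length.
We work with the lattice version of this picture, in dimension $d\ge3$.

Fix an \textit{inverse temperature} $\beta>0$ and a \textit{chemical potential}
$\mu\le0$. Write $p_t(x,y)$ for the transition kernel of the simple random walk
on $\Z^d$ with jump rate one, and $p_t(0)=p_t(x,x)$. Let $\P^t_{x,y}$ be the
bridge measure from $x$ to $y$ in time $t$, with total mass $p_t(x,y)$. The
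\textit{Bose soup} $\P_{\Delta,\beta,\mu}$ in $\Delta\subset\Z^d$ is the Poisson
point process with intensity measure
\begin{equation}\label{eq:M}
 M_{\Delta,\beta,\mu}=\sum_{y\in\Delta}\sum_{j\ge1}
 \frac{\ex^{\beta\mu j}}{j}\,\P_{y,y}^{\beta j}\,.
\end{equation}
A loop $\omega$ of duration $\beta j$ has \textit{length} $\ell(\omega)=j$ and
stands for $j$ particles. Its \textit{root} $\omega(0)$ lies in $\Delta$, but the
loop may leave $\Delta$. The mean number of particles per site is largest for
$\mu=0$, where it equals the \textit{critical density}
\begin{equation}
 \rhoc=\sum_{j\ge1}q_j<\infty\,,\qquad\text{with }q_j=p_{\beta j}(0)\,.
\end{equation}
The question is what happens to the surplus if we impose a density $\rho>\rhoc$.

S\"ut\H{o} \cite{Sut93,Sut02} showed, on the torus, that the surplus escapes into
cycles of diverging length. Armend\'ariz, Ferrari and Yuhjtman \cite{AFY21}
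proposed a loop soup superposed with random interlacements as the infinite volume
state. Vogel \cite{Vog23} proved that this is indeed the limit for the model
\eqref{eq:M}. Dickson and Vogel \cite{DV24} extended the result to further
interactions, relying on \cite{Vog23} for the passage from long loops to
interlacements. More recent work concerns the macroscopic loops under other
boundary conditions \cite{KVZ23,Sun26} and the free energy of the interacting
gas \cite{Kon26}.

The proof in \cite{Vog23}, the only one known to us, first shows that each box
contains exactly one giant loop. It uses local large deviation theorems for
heavy-tailed sums, a conditional limit theorem for the remaining summands, and
six approximation lemmas. The limit is then identified through large deviations
for the range of the walk, finite-dimensional distributions and tightness.

Our proof needs none of this, because it never determines the number or the
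lengths of the long loops. It has three parts.
\begin{enumerate}
\item By Markov's inequality, the conditioning event has at least polynomially
small probability. This is too mild to disturb the loops of length at most
$N^{5/2}$, where $N$ is the side of the box. The longer loops must therefore
carry the density $\rho-\rhoc$.
\item We restart a long loop at the jump by which it returns to a finite set $K$
from its longest excursion. An exact identity then shows that its contribution
near $K$, \textit{per unit of time}, tends to the interlacement intensity. So
only the total length of the long loops matters.
\item A single box is unlikely to send a long loop to $K$, and the boxes are
independent. This makes the limit Poisson.
\end{enumerate}

The tools have a history. Part (1) combines S\"ut\H{o}'s mass-gap argument with
the entropy method for the equivalence of ensembles \cite{Csi84}, which was
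applied to supercritical zero range processes in \cite{GSS03}. Concentration of
the particle number in short loops, with a cut-off above the diffusive scale, was
proved in \cite[Section 1.5]{KVZ23}. It is also remarked there that interlacements
do not remember the lengths of the loops which produce them. Re-rooting is a
standard device for loop measures \cite{LeJ11}. Interlacements were obtained from
large Markovian loops in \cite[Chapter 4]{Szn12b}, and cutting a loop at its
longest excursion is taken from \cite{Vog23}. Part (3) is classical
\cite{LeC60,Gri63}. Our contribution is to show that these soft arguments
suffice for the whole theorem. No result of \cite{Vog23} is used.

Section~\ref{sec:results} states the results and Section~\ref{sec:setup} supplies
the definitions. Section~\ref{sec:disc} contains some comments, which are not
needed later. The proofs are in Section~\ref{sec:proofs}, and the Appendix lists
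the notation.

\section{Results}\label{sec:results}

Let $\L=[-N/2,N/2)^d\cap\Z^d$ and $V=|\L|=N^d$. The boxes $xN+\L$, $x\in\Z^d$,
tile $\Z^d$. For a configuration $\eta=\sum_\omega\delta_\omega$, let
$\Lcal_\Delta=\sum_{\omega\in\eta}\ell(\omega)\one\{\omega(0)\in\Delta\}$ be the
number of particles rooted in $\Delta$. As in \cite{Vog23}, we condition in every
box and superpose the boxes independently:
\begin{equation}
 \P_N^\rho=\bigotimes_{x\in\Z^d}\P_{xN+\L,\beta,\mu}
 \big(\,\cdot\mid\Lcal_{xN+\L}=\lfloor\rho V\rfloor\big)\,.
\end{equation}
The symbol $\otimes$ denotes independent superposition throughout. We write
$\P_u^\iota$ for the random interlacements with particle density $u$. These, the
local convergence $\xrightarrow{\mathsf{loc}}$ and the local picture
$\tau_K\eta$ are defined in Section~\ref{sec:setup}.

\begin{theorem}\label{thm:free}
Let $d\ge3$, $\beta>0$, $\mu\le0$ and $\rho>\rhoc$. Then, as $N\to\infty$,
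\begin{equation}
 \P_N^\rho\xrightarrow{\mathsf{loc}}
 \P_{\Z^d,\beta,0}\otimes\P^\iota_{\rho-\rhoc}\,.
\end{equation}
Moreover, for every finite $K\subset\Z^d$, the law of $\tau_K\eta$ converges in
total variation.
\end{theorem}

The first assertion is the main theorem of \cite{Vog23}. For the mean-field gas,
fix $a>0$ and let $\P^{\mathrm{MF}}_\Delta$ be the probability measure whose
density with respect to $\P_{\Delta,\beta,\mu}$ is proportional to
$\exp(-a\Lcal_\Delta^2/(2|\Delta|))$. Set
\begin{equation}
 \P_N^{\mathrm{MF},\rho}=\bigotimes_{x\in\Z^d}\P^{\mathrm{MF}}_{xN+\L}
 \big(\,\cdot\mid\Lcal_{xN+\L}\ge\rho V\big)\,.
\end{equation}

\begin{theorem}\label{thm:mf}
Both assertions of Theorem~\ref{thm:free} also hold for $\P_N^{\mathrm{MF},\rho}$.
\end{theorem}

\begin{remark}
As in \cite{Vog23}, the index of $\P^\iota_u$ is meant to be the density of the
interlacements. The constant used for this purpose in the arXiv version of
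\cite{Vog23} has to be corrected, see Section~\ref{sec:level}.
\end{remark}

\section{Notation and set-up}\label{sec:setup}

\subsection{Domains and random walks}

We abbreviate $\P_\Delta=\P_{\Delta,\beta,0}$ and $\Lcal=\Lcal_\L$. The law of the
walk started at $y$ is $\P_y$, and $\B^t_{y,y}=\P^t_{y,y}/p_t(0)$ is the
normalised bridge. A finite non-empty set $K\subset\Z^d$ is fixed from now on.
The constants $c,C>0$ may depend on $K$ and on the model parameters, but not on
$N$ or on sites, lengths and times. We write $\|\cdot\|$ for the total variation
norm of a signed measure, and $d_{\mathrm{TV}}$ for the total variation distance
between laws.

The walk is reversible and transient, and $p_t(x,y)\le p_t(0)$ by the
Cauchy--Schwarz inequality. The local limit theorem \cite[Theorem 2.1.3]{LL10}
gives $t^{d/2}p_t(x,y)\to(d/2\pi)^{d/2}$ as $t\to\infty$, for fixed $x,y$. Hence
\begin{equation}\label{eq:llt}
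 c(1+t)^{-d/2}\le p_t(0)\le C(1+t)^{-d/2}
 \qquad\text{and}\qquad
 \lim_{t\to\infty}\frac{p_{t-s}(x,y)}{p_t(0)}=1
\end{equation}
for fixed $s,x,y$. If an event $E$ depends only on the path up to time $t/2$, the
Markov property gives
\begin{equation}\label{eq:half}
 \P^t_{x,y}(E)\le p_{t/2}(0)\,\P_x(E)\le C\,p_t(0)\,\P_x(E)\,.
\end{equation}
The second half of a bridge is handled in the same way after reversing time.

To a path $\omega$ which meets $K$ we associate its \textit{segment}
$\tau(\omega)$, a path of finite duration parametrised from time $0$.
\begin{enumerate}
\item If $\omega$ is an infinite transient path, $\tau(\omega)$ is the piece
between its first visit to $K$ and its last exit from $K$.
\item If $\omega$ is a loop which meets both $K$ and $K^c$, we regard time as a
circle. An \textit{excursion} is a maximal time interval spent outside $K$. The
longest excursion is almost surely unique, and $\tau(\omega)$ is what remains
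after deleting it.
\item If $\omega$ is a loop inside $K$, then $\tau(\omega)=\omega$.
\end{enumerate}
The \textit{local picture} of a configuration $\eta$ is
\begin{equation}
 \tau_K\eta=\sum_{\omega\in\eta\colon\omega\text{ meets }K}\delta_{\tau(\omega)}\,.
\end{equation}

In \cite{Vog23}, $\xrightarrow{\mathsf{loc}}$ means convergence of the
expectations of all \textit{test functions}. A test function is a bounded,
continuous and symmetric function of the paths which meet some finite set $K$.
Its value must not change if a path is shifted in time (cyclically, for a loop),
or is replaced by a path which agrees with it inside $K$. Two paths with the same
segment agree inside $K$ after such shifts. A test function therefore depends on
$\eta$ only through $\tau_K\eta$, and it suffices to prove the total variation
statements.

\subsection{Random interlacements}

Let $\nu$ be the intensity measure of Sznitman's continuous-time random
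interlacements \cite{Szn10,Szn12a}. It lives on doubly infinite paths modulo time
shifts. By its definition, the paths which meet $K$, observed from their first
visit to $K$ onwards, are distributed according to $\sum_{z\in K}e_K(z)\P_z$.
Here $e_K(z)$ is the probability that the walk from $z$ is never in $K$ after its
first jump.

Let $\partial K$ be the set of pairs $(v,z)$ of neighbours with $v\notin K$ and
$z\in K$. Decomposing $e_K(z)$ according to the first jump, we see that the
segments have the intensity
\begin{equation}\label{eq:nuK}
 \nu_K(A)=\frac1{2d}\sum_{(v,z)\in\partial K}
 \P_v(\omega\text{ avoids }K)\,\P_z\big(\tau(\omega)\in A\big)\,.
\end{equation}

The integral under $\nu$ of the time spent at a given site equals one, and a
particle corresponds to a time $\beta$. Accordingly, $\P_u^\iota$ is the Poisson
point process with intensity $\beta u\,\nu$. Its local picture is Poisson with
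intensity $\beta u\,\nu_K$.

\subsection{Some results on Poisson point processes}

Let $X_j$ be the number of loops of length $j$ rooted in $\L$, so that
$\Lcal=\sum_jjX_j$. Let
\begin{equation}
 m_{x,j}=\frac1V\sum_{y\in xN+\L}\B_{y,y}^{\beta j}
\end{equation}
be the law of a loop of length $j$ with a uniform root in $xN+\L$. Under $\P_\L$,
the $X_j$ are independent Poisson variables with means $Vq_j/j$. Given these
counts, the loops are independent, and those of length $j$ have law $m_{0,j}$.
Reweighting $\P_\L$ by a function of $\Lcal$ changes the law of the counts, but
not this conditional law.

We use the Mecke equation \cite[Theorem 4.1]{LP17}: if $\xi$ is a Poisson point
process with $\sigma$-finite intensity $\lambda$ and $f\ge0$ is measurable, then
\[
 \E\sum_{s\in\xi}f(s,\xi)=\int\E f(s,\xi+\delta_s)\,\lambda(\d s)\,.
\]
We also need the following form of Le Cam's inequality.

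\begin{lemma}\label{lem:lecam}
Let $(\zeta_x)_x$ be countably many independent point processes. Suppose that
$\zeta_x$ has $k_x$ points and intensity measure $\lambda_x$, with
$\sum_x\|\lambda_x\|<\infty$. If $\xi$ is a Poisson point process with finite
intensity $\lambda$, then
\[
 d_{\mathrm{TV}}\Big(\sum_x\zeta_x,\,\xi\Big)\le
 \Big\|\sum_x\lambda_x-\lambda\Big\|
 +\sum_x\Big(\|\lambda_x\|^2+2\,\E[k_x(k_x-1)]\Big)\,.
\]
\end{lemma}

\begin{proof}
Replace $\zeta_x$ by $\zeta_x\one\{k_x=1\}$, and call the new intensity
$\lambda'_x\le\lambda_x$. Both the probability of a change and
$\|\lambda_x-\lambda_x'\|$ are at most $\E[k_x(k_x-1)]$. The new process has at
most one point. With $p=\|\lambda'_x\|$, its distance from the Poisson process
with intensity $\lambda'_x$ is $p(1-\ex^{-p})\le\|\lambda_x\|^2$. The sum of these
independent Poisson processes is Poisson with intensity
$\lambda'=\sum_x\lambda'_x$. Finally, Poisson processes with intensities
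$\lambda'$ and $\lambda$ can be coupled to share a Poisson process with intensity
$\lambda\wedge\lambda'$. They then differ with probability at most
$\|\lambda'-\lambda\|$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Short and long loops}

We call a loop \textit{short} if its length is at most $L=N^{5/2}$, and
\textit{long} otherwise. All that matters is that $L$ lies polynomially between
$N^2$ and $V$, which is possible because $d\ge3$. Since $L\ll V$, a single short
loop has little effect on the density, and this gives concentration. A box
contains at most of order $V/L$ long loops, and each of them meets $K$ with
probability $O(N^{2-d})$. Since $L\gg N^2$, the product is small. The argument
does not show that the long loop of a box is unique. That finer statement is
proved in \cite{Vog23}, but the theorems do not depend on it.

\subsection{The level of the interlacements}\label{sec:level}

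In Sznitman's normalisation, the limit has level $\beta(\rho-\rhoc)$. This agrees
with conservation of mass. Under $\P_N^\rho$, the mean time spent at the origin is
exactly $\beta\lfloor\rho V\rfloor/V$, and the critical soup accounts for
$\beta\rhoc$. Section 3.2 of the arXiv version of \cite{Vog23} likewise intends
$\P^\iota_u$ to have density $u$. However, the formula displayed there multiplies
$\nu$ by the escape probability $e_{\{0\}}(0)$ instead of $\beta$. As the limit is
unique, our proof shows that this factor must be read as $\beta$.

\subsection{Interactions}

The free and the mean-field gas enter only through the two assumptions of
Proposition~\ref{prop:main} below. Every other reweighting by a function of the
particle number which satisfies them has the same limit.

\section{Proofs}\label{sec:proofs}

The density of $\P_{\L,\beta,\mu}$ with respect to $\P_\L$ is proportional to
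$\ex^{\beta\mu\Lcal}$. In particular, $\P_N^\rho$ does not depend on $\mu$.

\subsection{Some preliminary technical results}

We first bound the cost of the conditioning. The equality in \eqref{eq:rec} is
the classical recursion for the canonical partition function, see for example
\cite{BF93}.

\begin{lemma}\label{lem:lower}
Let $n=n_N$ be integers with $n/V\to\rho>\rhoc$. Then
$\P_\L(\Lcal=n)\ge cV^{-d/2}$ for all large $N$.
\end{lemma}

\begin{proof}
By the Mecke equation and \eqref{eq:llt},
\begin{equation}\label{eq:rec}
 n\,\P_\L(\Lcal=n)=V\sum_{j=1}^nq_j\,\P_\L(\Lcal=n-j)
 \ge cVn^{-d/2}\,\P_\L(\Lcal<n)\,.
\end{equation}
Since $\E_\L[\Lcal]=\rhoc V$, Markov's inequality gives
$\P_\L(\Lcal<n)\ge1-\rhoc V/n$, and this tends to $1-\rhoc/\rho>0$.
\end{proof}

Next, we show that a polynomial cost does not affect the short loops. Recall that
$L=N^{5/2}$.

\begin{lemma}\label{lem:short}
Let $\Q=\Q_N$ be probability measures with $\d\Q/\d\P_\L\le N^b$ for some fixed
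$b$ and all large $N$. Then
\begin{equation}
 \lim_{N\to\infty}\sum_{j\le L}\E_\Q\Big|\frac{jX_j}{V}-q_j\Big|=0\,.
\end{equation}
\end{lemma}

\begin{proof}
For a set $J$ of positive integers not exceeding $L$, put
$D_J=\sum_{j\in J}(jX_j/V-q_j)$. Let $s=\pm N^{1/4}$, so that
$|s|L/V\le s^2L/V\le1$. As $\ex^u-1-u\le u^2$ for $|u|\le1$,
\[
 \log\E_\L\big[\ex^{sD_J}\big]
 =\sum_{j\in J}\frac{Vq_j}{j}\Big(\ex^{sj/V}-1-\frac{sj}V\Big)
 \le\frac{s^2L}{V}\sum_{j\in J}q_j\le\rhoc\,.
\]
Jensen's inequality now gives, uniformly in $J$,
\[
 \E_\Q|D_J|\le N^{-1/4}\log\E_\Q\big[\ex^{N^{1/4}|D_J|}\big]
 \le N^{-1/4}\log\big(2\ex^{\rhoc}N^b\big)=:\varepsilon_N\,.
\]
Fix an integer $R$. For $j\le R$, apply this bound with $J=\{j\}$. For $j>R$, use
$|jX_j/V-q_j|\le(jX_j/V-q_j)+2q_j$ and apply it with $J=\{j\colon R<j\le L\}$.
The sum in the lemma is thus at most $(R+1)\varepsilon_N+2\sum_{j>R}q_j$. Let
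$N\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}

We need two facts about a single bridge, which are proved in
Section~\ref{sec:tech}. Define
\begin{equation}
 h_{x,j}=m_{x,j}(\omega\text{ meets }K)\,,\qquad
 \sigma_t(A)=\frac1t\sum_{y\in\Z^d}
 \B^t_{y,y}\big(\omega\text{ meets }K,\ \tau(\omega)\in A\big)\,.
\end{equation}

\begin{lemma}\label{lem:hit}
For all $x$, $j$ and $N$, we have $h_{x,j}\le CN^{2-d}$.
\end{lemma}

\begin{lemma}\label{lem:reroot}
We have $\|\sigma_t\|\le|K|(1+1/t)$, and $\|\sigma_t-\nu_K\|\to0$ as $t\to\infty$.
\end{lemma}

Because the boxes tile $\Z^d$,
\begin{equation}\label{eq:tile}
 \sum_xm_{x,j}\big(\omega\text{ meets }K,\ \tau(\omega)\in\cdot\,\big)
 =\frac{\beta j}{V}\,\sigma_{\beta j}\,,
 \qquad\text{and so}\qquad \sum_xh_{x,j}\le\frac{Cj}V\,.
\end{equation}

The following proposition contains both theorems.

\begin{proposition}\label{prop:main}
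Let $\rho>\rhoc$, and let $\Q=\Q_N$ be probability measures of the form
$\d\Q=w_N(\Lcal)\,\d\P_\L$. Assume that
\begin{enumerate}[\rm(a)]
\item $w_N\le N^b$ for some fixed $b$ and all large $N$,
\item $\E_\Q\big[(\Lcal/V-\rho)^2\big]\to0$.
\end{enumerate}
Let $\eta_N$ be the superposition of independent samples of $\Q$, translated by
$xN$ for $x\in\Z^d$. Then $\tau_K\eta_N$ converges in total variation to the local
picture of $\P_{\Z^d}\otimes\P^\iota_{\rho-\rhoc}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: a coupling.} Take the following objects, all independent. For
each $x\in\Z^d$, let $(X_{x,j})_j$ and $(X'_{x,j})_j$ be distributed as $(X_j)_j$
under $\Q$ and under $\P_\L$, respectively. For all $x,j$ and $i\ge1$, let
$\omega_{x,j,i}$ and $\widetilde\omega_{x,j,i}$ be loops with law $m_{x,j}$. Put
\begin{gather*}
 \eta^{\mathrm{short}}=\sum_x\sum_{j\le L}\sum_{i\le X_{x,j}}\delta_{\omega_{x,j,i}}\,,
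 \qquad
 \eta^{\mathrm{long}}=\sum_x\sum_{j>L}\sum_{i\le X_{x,j}}\delta_{\widetilde\omega_{x,j,i}}\,,\\
 \eta'=\sum_x\sum_{j\ge1}\sum_{i\le X'_{x,j}}\delta_{\omega_{x,j,i}}\,.
\end{gather*}
Then $\eta^{\mathrm{short}}+\eta^{\mathrm{long}}$ has the law of $\eta_N$. The
configuration $\eta'$ has law $\P_{\Z^d}$ and is independent of
$\eta^{\mathrm{long}}$.

\textbf{Step 2: the short loops.} Consider the loops which meet $K$ and belong to
exactly one of $\eta^{\mathrm{short}}$ and $\eta'$. By \eqref{eq:tile}, their
expected number is at most
\[
 C\sum_{j\le L}\frac jV\,\E\big|X_{0,j}-X'_{0,j}\big|+C\sum_{j>L}q_j\,.
\]
This tends to zero by Lemma~\ref{lem:short}, applied to $\Q$ and to $\P_\L$. Hence
$\tau_K\eta^{\mathrm{short}}=\tau_K\eta'$ with probability $1-o(1)$.

\textbf{Step 3: the long loops.} Write $\tau_K\eta^{\mathrm{long}}=\sum_x\zeta_x$,
where $\zeta_x$ comes from the loops rooted in $xN+\L$. The $\zeta_x$ are
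independent, and we use the notation of Lemma~\ref{lem:lecam}. By \eqref{eq:tile},
\[
 \sum_x\lambda_x=\beta\sum_{j>L}\E_\Q\Big[\frac{jX_j}V\Big]\,\sigma_{\beta j}\,.
\]
By (b) and Lemma~\ref{lem:short}, the coefficients satisfy
\[
 \sum_{j>L}\E_\Q\Big[\frac{jX_j}V\Big]
 =\E_\Q\Big[\frac{\Lcal}V\Big]-\sum_{j\le L}\E_\Q\Big[\frac{jX_j}V\Big]
 \longrightarrow\rho-\rhoc\,.
\]
Lemma~\ref{lem:reroot} gives $\sup_{j>L}\|\sigma_{\beta j}-\nu_K\|\to0$. Therefore
\begin{equation}\label{eq:first}
 \Big\|\sum_x\lambda_x-\beta(\rho-\rhoc)\,\nu_K\Big\|\longrightarrow0\,.
\end{equation}

Given the counts, $k_x$ is a sum of independent Bernoulli variables with total
mean $Y_x=\sum_{j>L}X_{x,j}h_{x,j}$. Thus both $\E[k_x(k_x-1)]$ and
$\|\lambda_x\|^2=(\E Y_x)^2$ are at most $\E[Y_x^2]$. By Lemma~\ref{lem:hit},
\[
 Y_x\le\frac{CN^{2-d}}{L}\sum_jjX_{x,j}\,.
\]
We apply this to one factor of $Y_x^2$, and then use \eqref{eq:tile} and (b):
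\begin{equation}\label{eq:second}
 \sum_x\E[Y_x^2]
 \le\frac{CN^{2-d}}L\sum_{j>L}\E_\Q[\Lcal X_j]\sum_xh_{x,j}
 \le\frac{CN^{2-d}}{L}\,\frac{\E_\Q[\Lcal^2]}{V}
 \le\frac{CN^2}{L}\longrightarrow0\,.
\end{equation}
By \eqref{eq:first}, \eqref{eq:second} and Lemma~\ref{lem:lecam}, the process
$\tau_K\eta^{\mathrm{long}}$ converges in total variation to the Poisson point
process with intensity $\beta(\rho-\rhoc)\nu_K$. This is the local picture of
$\P^\iota_{\rho-\rhoc}$.

By Step 2, $\tau_K\eta_N$ is within distance $o(1)$ of
$\tau_K\eta'+\tau_K\eta^{\mathrm{long}}$. These two summands are independent, so
the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Take $n=\lfloor\rho V\rfloor$ and $\Q=\P_\L(\,\cdot\mid\Lcal=n)$ in
Proposition~\ref{prop:main}. Assumption (a) follows from Lemma~\ref{lem:lower},
and (b) holds because $\Lcal=n$.
\end{proof}

\subsection{Proof of the technical lemmas}\label{sec:tech}

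\begin{proof}[Proof of Lemma \ref{lem:hit}]
A loop which meets $K$ does so in one of its two halves. A walk which meets $K$
spends a mean time of at least one there. So \eqref{eq:half} gives, for every $t$,
\[
 \B^t_{y,y}(\omega\text{ meets }K)\le C\,\P_y(\omega\text{ meets }K)
 \le C\sum_{z\in K}\int_0^\infty p_s(y,z)\,\d s\,.
\]
The sum of $p_s(y,z)$ over $y\in xN+\L$ is at most $\min\{1,CN^ds^{-d/2}\}$.
Splitting the integral at $s=N^2$, we obtain $Vh_{x,j}\le CN^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reroot}]
The loops inside $K$ are rooted in $K$, so they contribute a mass of at most
$|K|/t$ to $\sigma_t$. Let $\sigma'_t$ be the contribution of the other loops.

\textbf{Step 1: an exact formula.} Consider a path on $[0,t)$ which starts in $K$
and ends outside $K$. Let $E_A$ be the event that its final excursion is its
longest one, and that the piece before this excursion belongs to $A$.

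A loop which meets $K$ and $K^c$ has exactly one jump which ends its longest
excursion. Hence $\one\{\tau(\omega)\in A\}$ equals the number of jump times $s$
such that $(\omega(s-),\omega(s))\in\partial K$ and the loop restarted at time $s$
lies in $E_A$. The jumps of the walk in each direction form a Poisson process of
rate $1/(2d)$. The Mecke equation therefore yields
\[
 t\,p_t(0)\,\sigma_t'(A)=\frac1{2d}\sum_{(v,z)\in\partial K}\int_0^t\sum_{y\in\Z^d}
 \big(\P^s_{y,v}\times\P^{t-s}_{z,y}\big)\big(\omega_2\oplus\omega_1\in E_A\big)\,\d s\,.
\]
Here $\omega_1$ and $\omega_2$ are the pieces before and after the jump, and
$\omega_2\oplus\omega_1$ is $\omega_2$ followed by $\omega_1$. By the Markov
property, the sum over $y$ equals $\P^t_{z,v}(E_A)$, whatever the value of $s$.
Thus
\begin{equation}\label{eq:exact}
 \sigma'_t(A)=\frac1{2d}\sum_{(v,z)\in\partial K}\frac{\P^t_{z,v}(E_A)}{p_t(0)}\,.
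\end{equation}
There are at most $2d|K|$ terms, each at most one. This proves the first claim.

\textbf{Step 2: the limit.} We compare \eqref{eq:exact} with \eqref{eq:nuK} term
by term. Fix $(v,z)\in\partial K$ and $r>0$, and let $t>3r$. Put
\[
 \delta(r)=\sum_{y\in\{v,z\}}\P_y\big(\omega(s)\in K\text{ for some }s\ge r\big)\,,
\]
which tends to zero as $r\to\infty$, by transience. Let $\omega^+(s)=\omega(s)$
and $\omega^-(s)=\omega((t-s)-)$, for $0\le s\le r$, be the two ends of the
bridge. Let $E_A^r$ be the event that $\omega^-$ avoids $K$ and that $\omega^+$,
cut at the end of its last visit to $K$, belongs to $A$.

If $\omega$ avoids $K$ during $[r,t-r]$, then the excursion containing this
interval is longer than $r$, and no other excursion is. In this case $E_A$ occurs
if and only if $E^r_A$ does. Applying \eqref{eq:half} to both halves of the
bridge, we get
\begin{equation}\label{eq:a}
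 \big|\P^t_{z,v}(E_A)-\P^t_{z,v}(E^r_A)\big|\le C\,p_t(0)\,\delta(r)\,.
\end{equation}
Under $\P^t_{z,v}/p_t(0)$, the pair $(\omega^+,\omega^-)$ has the density
$p_{t-2r}(\omega^+(r),\omega^-(r))/p_t(0)$ with respect to two independent walks
started at $z$ and $v$. By \eqref{eq:llt}, this density is bounded and tends to
one pointwise. Dominated convergence gives
\begin{equation}\label{eq:b}
 \lim_{t\to\infty}\sup_A\bigg|\frac{\P^t_{z,v}(E^r_A)}{p_t(0)}
 -(\P_z\times\P_v)(E^r_A)\bigg|=0\,.
\end{equation}
Finally, with probability at least $1-\delta(r)$, neither of the two independent
walks visits $K$ from time $r$ onwards. Hence
\begin{equation}\label{eq:c}
 \big|(\P_z\times\P_v)(E^r_A)
 -\P_v(\omega\text{ avoids }K)\,\P_z(\tau(\omega)\in A)\big|\le\delta(r)\,.
\end{equation}
Combine \eqref{eq:a}--\eqref{eq:c}, and let $t\to\infty$ and then $r\to\infty$.
Each of the finitely many terms of \eqref{eq:exact} converges to the
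corresponding term of \eqref{eq:nuK}, uniformly in $A$. This proves the second
claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mf}, the mean-field case}

Let $n=\lceil\rho V\rceil$ and $\Q=\P^{\mathrm{MF}}_\L(\,\cdot\mid\Lcal\ge n)$.
Then $\d\Q=w_N(\Lcal)\,\d\P_\L$, where $w_N(m)$ is proportional to
$\ex^{\beta\mu m-am^2/(2V)}\one\{m\ge n\}$. As $\Q(\Lcal=n)\le1$,
Lemma~\ref{lem:lower} gives $w_N(n)\le CV^{d/2}$. Since $\mu\le0$ and
$(n+k)^2-n^2\ge2\rho Vk$, it follows that
\[
 w_N(n+k)\le CV^{d/2}\,\ex^{-a\rho k}\qquad\text{for all }k\ge0\,.
\]
This proves assumption (a) of Proposition~\ref{prop:main}. It also proves (b),
because
\[
 \E_\Q\big[(\Lcal-n)^2\big]\le V+CV^{d/2}\sup_{k\ge\sqrt V}k^2\ex^{-a\rho k}=O(V)\,.
\]
The theorem follows.\qed

\section*{Appendix: frequently used notation}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Symbol & Meaning\\ \hline\hline
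$\L$, $V$ & the box of side $N$ and its volume $N^d$\\ \hline
$L$ & $N^{5/2}$, the threshold between short and long loops\\ \hline
$q_j$, $\rhoc$ & $p_{\beta j}(0)$ and $\sum_jq_j$\\ \hline
$X_j$, $\Lcal$ & numbers of loops of length $j$ and of particles rooted in $\L$\\ \hline
$\tau(\omega)$, $\tau_K\eta$ & segment of a path, local picture of a configuration\\ \hline
$m_{x,j}$ & law of a loop of length $j$ with uniform root in $xN+\L$\\ \hline
$h_{x,j}$ & probability that such a loop meets $K$\\ \hline
$\sigma_t$ & intensity of segments of loops of duration $t$, per unit of time\\ \hline
$\nu_K$ & intensity of segments of interlacements\\ \hline
\end{tabular}
\end{center}

\end{document}
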